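\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{external}{External result}

\newcommand{\R}{\mathbb R}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title{A Chaos Theorem for Instant-Runoff Voting:\\ Which Electorates, Norms and Rules Admit Exclusion Zones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{exclusion zone} of a voting rule is a set of positions that supplies the winner whenever it supplies a candidate. Instant-runoff voting (IRV) has proper zones on a line, where they guarantee moderate winners, and on many graphs. We prove that this guarantee disappears in Euclidean space of dimension at least two. Let candidates range over any connected open set, and let the voters have any distribution in which each point carries less than a quarter of the mass. Then the whole set is the only exclusion zone. Indeed, every position can be reached from every other through a finite chain of elections with at most three candidates, however ties are resolved. The constant $1/4$ is optimal. Unlike McKelvey's theorem for majority rule, the result holds even when there is a Condorcet winner. It answers a question of Tomlinson, Ugander and Kleinberg.

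We then determine which geometries and which rules escape. A norm admits a proper IRV zone, for some voter density and some connected open set of positions, if and only if its unit ball has a facet. Under Euclidean preferences, a scoring elimination rule admits such a zone if and only if each of its score vectors $(s_1,\ldots,s_m)$ has $s_j+s_{m+1-j}$ independent of $j$. Finally, on unweighted graphs that approximate a Euclidean convex body or a closed Riemannian manifold of dimension at least two, including random geometric graphs, every IRV zone contains all but a vanishing fraction of the vertices. This holds for whole votes and for split votes.
\end{abstract}

\section{Introduction}

\subsection{Framework and Questions}

Voters and candidates occupy positions in a space, and each voter ranks the candidates by distance. Instant-runoff voting (IRV) removes a candidate with the smallest first-place share, transfers its votes, and continues until one candidate is left. A nonempty set $S$ of positions is an \emph{exclusion zone} if no candidate outside $S$ can win an election in which some member of $S$ stands. The set of all positions is always a zone; any other zone is \emph{proper}.

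A proper zone is a guarantee of moderation that does not depend on who else runs. For uniform voters on $[0,1]$, the interval $[1/6,5/6]$ is such a zone~\cite{Moderation}. Subsequent work has looked for zones in higher dimensions and on graphs~\cite{Zones}, and has studied the complexity of finding them~\cite{Zones,Birmpas}. Underlying this work is a question of existence: \emph{when does IRV offer such a guarantee at all?}

For Euclidean preferences in dimension at least two, the answer was known for uniform voters on a box, where there is no proper zone. Tomlinson et al.~\cite{Zones} asked whether any connected higher-dimensional space has a proper zone under Euclidean preferences. We answer this question for all connected open regions and their closures, and we allow arbitrary voter distributions. We also identify the features of the norm and of the rule on which the answer depends.

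Tie-breaking needs care. Birmpas et al.~\cite{Birmpas} show that a three-vertex path has different zones under their whole-vote convention and under the split-vote convention of~\cite{Zones}. Our theorems rest on strict inequalities and hold under every convention.

\subsection{Contributions and Techniques}

Let $\Omega\subseteq\R^d$, $d\ge2$, be a connected open set of positions. Our main result, Theorem~\ref{thm:euclid}, concerns the Euclidean norm and, more generally, every smooth strictly convex norm. \emph{If no point carries a quarter or more of the electorate, then $\Omega$ is the only exclusion zone of IRV.} The voters may be discrete or continuous, symmetric or skewed, and even collinear. The region may be bounded or nonconvex. Five equally weighted voters at distinct points always satisfy the hypothesis, and the conclusion can fail with four. If boundary positions are also allowed, a zone that meets $\Omega$ can omit only weak Condorcet losers on the boundary. Theorem~\ref{thm:general} gives a version for preferences that need not come from a distance.

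Two classifications accompany this result. Theorem~\ref{thm:facet} shows that, for electorates with a density, proper zones are possible exactly when the unit ball of the norm has a facet. This one condition accounts for the known zones on the line and in the $\ell_1$ plane. Theorem~\ref{thm:rules} treats all scoring elimination rules. Proper zones are possible for Euclidean electorates with a density exactly when the rule is \emph{balanced}, meaning that in each score vector the sum $s_j+s_{m+1-j}$ does not depend on $j$. Baldwin's rule is balanced, whereas IRV and elimination by last-place votes are not. Theorem~\ref{thm:graphs} transfers the result for IRV to the finite graph models of~\cite{Zones,Birmpas}. Table~\ref{tab:results} summarizes these statements.

\begin{table}[htbp]
\centering\small
\caption{Exclusion zones in dimension at least two. Every row holds under every tie convention. Rows that rule out zones refer to a connected open set of positions.}
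\label{tab:results}
\begin{tabular}{@{}lllll@{}}
\toprule
Preferences & Electorate & Rule & Proper zones & Result\\
\midrule
General costs & Every bloc below $1/4$ & IRV & Omit a null set & Theorem~\ref{thm:general}\\
Euclidean; $\ell_p$, $1<p<\infty$ & Every atom below $1/4$ & IRV & None & Theorem~\ref{thm:euclid}\\
Euclidean & An atom just above $1/4$ & IRV & Can exist & Proposition~\ref{prop:sharp}\\
Norm without a facet & Any density & IRV & None & Theorem~\ref{thm:facet}\\
Norm with a facet & Uniform on a convex body & IRV & Can exist & Theorem~\ref{thm:facet}\\
Norm without a facet & Any density & Unbalanced & None & Theorem~\ref{thm:rules}\\
Euclidean & Uniform on a ball & Balanced & Exist & Theorem~\ref{thm:rules}\\
Graphs with a smooth limit & One voter per vertex & IRV & Omit $o(|V|)$ vertices & Theorem~\ref{thm:graphs}\\
\bottomrule
\end{tabular}
\end{table}

The proofs examine the frontier of a supposed zone. This frontier may be very irregular, but some point $u$ of it is touched by a ball from outside. In dimension at least two, the ball contains two positions that lie in nearly opposite directions from $u$. Against these two opponents, $u$ keeps essentially only the voters whose indifference surface is tangent to the ball. If those voters form less than a quarter of the electorate, then either one opponent beats $u$ alone or the two together push $u$ into last place. A zone therefore needs a large bloc of voters who agree about the direction of its frontier. Heavy atoms and facets provide such blocs.

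For other rules, each of the two opponents is replaced by a cluster. No member of a cluster may be eliminated before $u$, so the cluster has to share its score almost equally. We obtain this from a theorem of Borsuk--Ulam type for configuration spaces.

These results concern chains of elections, as does the notion of a zone. They do not assert that every position can defeat a given centrist in a single election.

\subsection{Related Work}

Tomlinson et al.~\cite{Moderation} found the exclusion zones of IRV on the line. Their second paper~\cite{Zones} is the closest predecessor of ours. It relates zones to chains of elections and constructs explicit chains for uniform voters on a box under the $\ell_1$ and $\ell_2$ norms. It also gives a nonconvex region with a proper $\ell_1$ zone and poses the Euclidean question above. Theorem~\ref{thm:euclid} recovers their $\ell_2$ result except at the corners of the box, which are weak Condorcet losers. It does not imply their $\ell_1$ result.

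On graphs, Tomlinson et al.~\cite{Zones} prove that zone verification is $\mathsf{coNP}$-complete. They also report that the approximate zones they find in school friendship networks contain about 95\% of the vertices on average. Birmpas et al.~\cite{Birmpas} give polynomial-time algorithms on planar graphs and prove hardness on one-apex graphs, using whole votes and deterministic ties. They reduce zone verification to eliminating a target in the first round. Our notion of ousting is a version of their first-round witness that is insensitive to ties.

For majority rule, McKelvey~\cite{McKelvey76,McKelvey79} and Schofield~\cite{Schofield} showed that chains of pairwise votes typically reach nearly every position; see also Cohen and Matthews~\cite{CohenMatthews}. The idea of examining voters' preferences along the frontier of a reachable set comes from this literature, particularly~\cite{McKelvey79}. Those results need asymmetry in the electorate. For uniform voters on a disc, majority rule simply orders positions by their distance from the centre. We show that under IRV a third candidate removes the need for asymmetry. The special status of city-block preferences has a counterpart for majority equilibria~\cite{HumphreysLaver}. Elimination of a candidate by two flanking opponents is the familiar centre squeeze, which appears in the chains of~\cite{Zones} and in the simulations of McCune and Wilson~\cite{McCuneWilson}.

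We borrow three further devices. Touching a closed set by a ball is standard in the study of invariant sets~\cite{Bony}. The cones in Lemma~\ref{lem:interior} are those of Yao~\cite{Yao}. Lemma~\ref{lem:fair} uses a theorem of Blagojevi\'c and Ziegler~\cite{BZ}, followed by a factorization step familiar from convex equipartitions~\cite{KHA}.

\section{Voting Model and Structural Foundations}\label{sec:model}

A \emph{setting} consists of a metric space $M$ of positions, a probability space $(V,\mu)$ of voters, and real costs $f_v(x)$ that are continuous in $x\in M$ and measurable in $v\in V$. Voters prefer positions of lower cost. In a \emph{normed setting}, $M\subseteq V=\R^d$, the measure $\mu$ is Borel, and $f_v(x)=\|x-v\|$. In a \emph{graph setting}, $M=V$ is the vertex set of a finite connected graph, $\mu$ is uniform, and costs are shortest-path distances. An election is specified by a finite nonempty set $K\subseteq M$ of candidates.

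\begin{definition}[Elimination rules and conventions]\label{def:rule}
A \emph{scoring elimination rule}~\cite{Smith} specifies, for each $m\ge2$, a vector $s^m=(s_1,\ldots,s_m)$ with $s_1\ge\cdots\ge s_m$ and $s_1>s_m$. In a round with $m$ active candidates, each voter gives $s_j$ points to its $j$th choice. Points are integrated against $\mu$, and one candidate of lowest score is removed. IRV uses $s^m=(1,0,\ldots,0)$.

A \emph{convention} determines, measurably, how each voter's mass is assigned to the strict rankings consistent with its costs. It also permits the removal of at least one of the candidates tied for the lowest score.
\end{definition}

We normalize $s^2=(1,0)$. The convention of~\cite{Birmpas} resolves both kinds of ties in favour of smaller identifiers. The convention of~\cite{Zones} splits tied votes equally and permits the removal of any lowest candidate.

\begin{definition}[Exclusion zone]\label{def:zone}
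Fix a rule and a convention. A nonempty $S\subseteq M$ is an \emph{exclusion zone} if every permitted execution of every election $K$ with $K\cap S\ne\varnothing$ elects a member of $S$.
\end{definition}

We do not assume that a zone is closed or measurable.

\begin{example}
Take uniform Euclidean voters on the closed unit disc, and let $u=(\rho,0)$ with $\rho^2\le3/4$. Against $(\rho,1/2)$ and $(\rho,-1/2)$, candidate $u$ receives a strip of width $1/2$. Its share is less than $1/\pi<1/3$, and the opponents divide the remainder equally. Thus $u$ is eliminated, and the winner has squared distance $\rho^2+1/4$ from the centre. By rotational symmetry, four such elections lead from the centre to the boundary, although the centre beats every other position in a pairwise vote.
\end{example}

For $c\in K$, the best and worst ranks that voter $v$ can give to $c$ are
\[
 r_v^-(c)=1+|\{c'\in K:f_v(c')<f_v(c)\}|,\qquad
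 r_v^+(c)=|K|-|\{c'\in K:f_v(c')>f_v(c)\}|.
\]
Write $s=s^{|K|}$. Under any convention, the score of $c$ in a round with active set $K$ lies between
\[
 \lo_K(c)=\int s_{r_v^+(c)}\,d\mu(v)\qquad\text{and}\qquad
 \up_K(c)=\int s_{r_v^-(c)}\,d\mu(v).
\]

\begin{definition}[Ousting]\label{def:oust}
A finite nonempty set $F\subseteq M\setminus\{u\}$ \emph{ousts} $u$ if, for $K=\{u\}\cup F$, we have $\up_K(u)<\lo_K(q)$ for every $q\in F$.
\end{definition}

An ousted candidate is removed first under every convention. A single position $q$ ousts $u$ exactly when more than half of the voters strictly prefer $q$ to $u$. A position that ousts no other position on its own is a \emph{weak Condorcet loser}.

\begin{lemma}[Persistence]\label{lem:persist}
Let $K=\{c_0,\ldots,c_k\}$ and $K_n=\{c_{0,n},\ldots,c_{k,n}\}$ be sets of $k+1$ candidates in settings with the same voters. Suppose that, for every voter, each strict preference in $K$ holds between the corresponding members of $K_n$ for all sufficiently large $n$. Then, for each $j$,
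\[
 \limsup_n\up_{K_n}(c_{j,n})\le\up_K(c_j),\qquad
 \liminf_n\lo_{K_n}(c_{j,n})\ge\lo_K(c_j).
\]
In particular, ousting is preserved by sufficiently small movements of the candidates.
\end{lemma}
\begin{proof}
For each voter, eventually $r_v^-(c_{j,n})\ge r_v^-(c_j)$ and $r_v^+(c_{j,n})\le r_v^+(c_j)$. The score vector is nonincreasing and the integrands are bounded, so Fatou's lemma gives both inequalities. If $c_{j,n}\to c_j$ within one setting, the hypothesis follows from continuity of the costs.
\end{proof}

The next definition replaces a zone by a pair of closed sets and removes all reference to the convention.

\begin{definition}[Barrier]\label{def:barrier}
A \emph{$k$-barrier} is a pair $(A,B)$ of closed subsets of $M$ such that $A\ne\varnothing$, $A\cup B=M$, and no point of $A$ is ousted by a set of at most $k$ points of $B$. A \emph{barrier} is a pair that is a $k$-barrier for every $k\ge1$.
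\end{definition}

\begin{lemma}\label{lem:barrier}
Let $S\subseteq M$ be nonempty, and take closures in $M$.
\begin{enumerate}[label=(\roman*)]
\item If the condition of Definition~\ref{def:zone} holds for all elections with at most $k+1$ candidates, then $(\overline S,\overline{M\setminus S})$ is a $k$-barrier. In particular, every zone gives a barrier.
\item If $S$ is not a zone, then some round of a permitted execution removes a member of $S$ while all other active candidates lie outside $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), suppose that at most $k$ points of $\overline{M\setminus S}$ oust a point of $\overline S$. By Lemma~\ref{lem:persist}, nearby points of $M\setminus S$ oust a nearby point of $S$. That election meets $S$ and has its winner outside $S$, a contradiction. For (ii), take an execution that violates the zone condition and consider the round that removes its last member of $S$.
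\end{proof}

\section{IRV under General Preferences}\label{sec:general}

In this section, $\Omega$ is a nonempty open subset of $M$ that is a connected smooth manifold of dimension $d\ge2$, without boundary. The principal example is a connected open subset of $\R^d$. Local arguments take place in a coordinate chart; in the principal example we use the identity chart.

\subsection{The Linear Election at a Point}

For $u\in\Omega$, let $g_u(v)\in\R^d$ be the gradient of $f_v$ at $u$ if $f_v$ is differentiable there, and put $g_u(v)=0$ otherwise. This map is measurable, since differentiability of a continuous function at $u$ can be tested on a countable dense set. Let $\nu_u$ be its distribution.

\begin{definition}[Blocs and exposure]\label{def:bloc}
For a line $L$ through the origin, the set $\{v:g_u(v)\in L\}$ is a \emph{bloc} at $u$. Its mass is $\nu_u(L)$.

The \emph{linear setting at $u$} has positions $w\in\R^d$ and costs $g_u(v)\cdot w$. A \emph{half-space} is a set $H=\{w:\xi\cdot w\le0\}$ with $\xi\ne0$. It \emph{$k$-exposes} $u$ if at most $k$ points of $H$ oust $0$ in the linear setting at $u$.
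\end{definition}

A bloc thus consists of the voters whose indifference surfaces have a given tangent hyperplane at $u$, together with those whose gradient is zero or undefined. Blocs do not depend on the chart.

Call $w\in\R^d$ \emph{available in $B$ at $u$} if, in the chart, $\dist(u+\eps w,B)=o(\eps)$ as $\eps\downarrow0$. A limit of available vectors is available, because distance to a set is Lipschitz.

\begin{lemma}[Linearization]\label{lem:linear}
If $H$ $k$-exposes $u$ and every vector of $H$ is available in $B$ at $u$, then at most $k$ points of $B$ oust $u$.
\end{lemma}
\begin{proof}
Let $w_1,\ldots,w_l\in H$, with $l\le k$, oust $w_0=0$. Put $q_0(\eps)=u$, and for $j\ge1$ choose $q_j(\eps)\in B$ with $q_j(\eps)=u+\eps w_j+o(\eps)$. These points are distinct for small $\eps$. A voter with any strict preference in the linear setting has $g_u(v)\ne0$, so its cost is differentiable at $u$ and
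\[
 f_v(q_j(\eps))=f_v(u)+\eps\,g_u(v)\cdot w_j+o(\eps).
\]
Its strict preferences therefore persist for small $\eps$. Apply Lemma~\ref{lem:persist}.
\end{proof}

\subsection{From Local Exposure to the Whole Space}

A norm on $\R^d$ is \emph{smooth} if it is differentiable away from the origin. For any norm, write $J(z)$ for its gradient at $z$, when that gradient exists.

\begin{lemma}[Touching ball]\label{lem:touch}
Let $A,B\subseteq M$ be closed with $A\cup B=M$, and suppose that $A$ meets $\Omega$ but does not contain it. Fix a smooth norm and a Lebesgue-null set $Z\subseteq\R^d$. In some chart of $\Omega$, there are points $x\notin Z$ and $u\in A$, with $u\ne x$, such that every vector of
\[
 H=\{w:J(u-x)\cdot w\le0\}
\]
is available in $B$ at $u$.
\end{lemma}
\begin{proof}
Since $\Omega$ is connected, some $z\in A\cap\Omega$ is a limit of points of $\Omega\setminus A$. Take a chart around $z$, and choose $\rho>0$ so that the closed norm ball $Q$ of radius $3\rho$ about $z$ lies in the chart. The set $\{x\notin A:\|x-z\|<\rho\}$ is open and nonempty. Choose $x$ in this set and outside $Z$.

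Let $u$ be a nearest point to $x$ in the compact set $A\cap Q$, and put $r=\|u-x\|$. Then $0<r<\rho$. The open ball of radius $r$ about $x$ lies in $Q$ and misses $A$, so it lies in $B$. If $J(u-x)\cdot w<0$, then $u+\eps w$ belongs to this ball for all small $\eps>0$. Such vectors $w$ are therefore available, and so are their limits.
\end{proof}

\begin{lemma}\label{lem:global}
Suppose that every half-space $k$-exposes every point of $\Omega$. If $(A,B)$ is a $k$-barrier and $A$ meets $\Omega$, then $\Omega\subseteq A$ and $B\cap\Omega$ has Lebesgue measure zero.
\end{lemma}
\begin{proof}
If $\Omega\not\subseteq A$, then Lemmas~\ref{lem:touch} and~\ref{lem:linear} give a point of $A$ that is ousted by at most $k$ points of $B$. Hence $\Omega\subseteq A$.

If $B\cap\Omega$ has positive measure, it has a Lebesgue density point $u$ in some chart. Every vector $w$ is available in $B$ at $u$. Otherwise, for some $\gamma>0$ and arbitrarily small $\eps$, the ball of radius $\gamma\eps$ about $u+\eps w$ would miss $B$, contrary to density. By Lemma~\ref{lem:linear}, at most $k$ points of $B$ oust $u$. This is impossible because $u\in\Omega\subseteq A$.
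\end{proof}

\subsection{The Squeeze}

\begin{lemma}\label{lem:tangent}
Let $\nu$ be a probability measure on $\R^d$, $d\ge2$, and let $\xi\ne0$. There is a nonzero $t\in\xi^\perp$ with $\nu\{g:g\cdot t=0\}=\nu(\R\xi)$.
\end{lemma}
\begin{proof}
If $g\in\R\xi$, then $g\cdot t=0$ for all $t\in\xi^\perp$. For any other $g$, the vectors $t\in\xi^\perp$ with $g\cdot t=0$ form a proper subspace of $\xi^\perp$. By Fubini's theorem, almost every $t\in\xi^\perp$ has the stated property.
\end{proof}

\begin{lemma}[Squeeze]\label{lem:squeeze}
Under IRV, if $\nu_u(\R\xi)<1/4$, then the half-space $\{w:\xi\cdot w\le0\}$ $2$-exposes $u$.
\end{lemma}
\begin{proof}
Choose $t$ by Lemma~\ref{lem:tangent}. Both $t$ and $-t$ lie in the half-space. Put
\[
 a=\nu_u\{g\cdot t<0\},\qquad b=\nu_u\{g\cdot t>0\},\qquad c=\nu_u\{g\cdot t=0\}<1/4.
\]
If $a>1/2$, then $t$ ousts $0$. If $b>1/2$, then $-t$ does. Otherwise $a+b+c=1$ gives $a,b\ge1/2-c>c$. For $K=\{0,t,-t\}$ we have $\lo_K(t)=a$, $\lo_K(-t)=b$ and $\up_K(0)=c$. Hence $\{t,-t\}$ ousts $0$.
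\end{proof}

\begin{theorem}[General preferences]\label{thm:general}
Suppose that every bloc at every point of $\Omega$ has mass less than $1/4$. If $(A,B)$ is a $2$-barrier for IRV and $A$ meets $\Omega$, then $\Omega\subseteq A$ and $B\cap\Omega$ has Lebesgue measure zero. Consequently, under any convention, every IRV zone that meets $\Omega$ contains an open dense subset of $\Omega$ of full Lebesgue measure.
\end{theorem}
\begin{proof}
The first assertion combines Lemmas~\ref{lem:global} and~\ref{lem:squeeze}. For a zone $S$, apply it to the barrier of Lemma~\ref{lem:barrier}. The set $\Omega\setminus B\subseteq S$ is open and has full measure, so it is also dense.
\end{proof}

\section{IRV in Euclidean Space}\label{sec:euclid}

We now consider normed settings. Throughout, $\Omega\subseteq\R^d$ is nonempty, open and connected, and $\Omega\subseteq M\subseteq\overline\Omega$. The voters need not lie in $M$.

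A \emph{facet} of the unit ball is a $(d-1)$-dimensional intersection of the ball with a supporting hyperplane. The norm is \emph{facet-free} if there is no facet. This forces $d\ge2$, since the endpoints of an interval are facets. For $d\ge2$, every strictly convex norm is facet-free.

\subsection{Blocs and Ties}

For a vector $\xi$ of dual norm one, let $C_\xi=\{z:\xi\cdot z=\|z\|\}$. This is the cone over the intersection of the unit ball with the supporting hyperplane $\xi\cdot z=1$. For a strictly convex norm it is a ray.

\begin{lemma}\label{lem:normbloc}
Let $\xi$ have dual norm one. If the norm is differentiable at $u-v$ and $g_u(v)\in\R\xi$, then $u-v\in C_\xi\cup(-C_\xi)$.
\end{lemma}
\begin{proof}
Put $z=u-v$, so that $g_u(v)=J(z)$. Homogeneity gives $J(z)\cdot z=\|z\|$, and the triangle inequality gives $J(z)\cdot w\le\|w\|$ for all $w$. Thus $J(z)$ has dual norm one. It follows that $J(z)=\pm\xi$ and $\pm\xi\cdot z=\|z\|$.
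\end{proof}

\begin{lemma}\label{lem:ties}
Fix a norm, a measure $\mu$ and a point $a$. For Lebesgue-almost every $b$, the voters indifferent between $a$ and $b$ have mass zero.
\end{lemma}
\begin{proof}
For each $v$, the set $\{b:\|b-v\|=\|a-v\|\}$ is Lebesgue-null. Apply Fubini's theorem.
\end{proof}

\subsection{Interior and Boundary Positions}

The first lemma will remove the exceptional null set of Theorem~\ref{thm:general}. The second prevents a zone from lying entirely in the boundary.

\begin{lemma}\label{lem:noloser}
Let the norm be facet-free and let $\mu$ be arbitrary. Every $y\in\Omega$ ousts some point of $\Omega$. Hence, under any scoring elimination rule, a $1$-barrier $(A,B)$ with $\Omega\subseteq A$ has $B\cap\Omega=\varnothing$.
\end{lemma}
\begin{proof}
Fix $v_0\in\supp\mu$. We first find $t$ such that
\begin{equation}\label{eq:flank}
 y\pm t\in\Omega\qquad\text{and}\qquad\|y\pm t-v_0\|>\|y-v_0\|
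\end{equation}
for both signs. If $v_0=y$, any small nonzero $t$ works. Otherwise let $Q$ be the closed ball about $v_0$ with $y$ on its boundary, and let $E$ be a supporting hyperplane of $Q$ at $y$. The set $E\cap Q$ has dimension at most $d-2$. Choose a small $t$ parallel to $E$ but not to the affine hull of $E\cap Q$. Then $y\pm t\in E\setminus Q$, which gives~\eqref{eq:flank}.

Condition~\eqref{eq:flank} is open in $t$. By Lemma~\ref{lem:ties}, we may assume that almost no voter is indifferent between $y$ and either of $y\pm t$. Convexity gives
\[
 2\|y-v\|\le\|y+t-v\|+\|y-t-v\|,
\]
so no voter strictly prefers both $y+t$ and $y-t$ to $y$. The voters in a neighbourhood of $v_0$ prefer neither, and they have positive mass. Thus one of $y\pm t$ is preferred to $y$ by less than half of the voters. Since ties have mass zero, $y$ ousts that point. The last assertion follows from Definition~\ref{def:barrier}.
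\end{proof}

\begin{lemma}\label{lem:interior}
Let the norm be arbitrary. Suppose that $\mu$ has no atoms and $\mu(\overline\Omega)=1$. Under IRV, every $u\in M$ is ousted by a finite subset of $\Omega$. Hence $A$ meets $\Omega$ in every barrier $(A,B)$.
\end{lemma}
\begin{proof}
Translate so that $u=0$. Partition the unit sphere into finitely many Borel sets of diameter less than one, and let $D_1,\ldots,D_N$ be the cones over them, with the origin removed. If $a,b\in D_i$ and $\|a\|\le\|b\|$, then
\begin{equation}\label{eq:cone}
 \|b-a\|\le\|b\|-\|a\|+\|a\|\left\|\frac b{\|b\|}-\frac a{\|a\|}\right\|<\|b\|.
\end{equation}

For each cone of positive mass, choose $q_i\in D_i\cap\supp\mu$ such that
\[
 \mu\{v\in D_i:\|v\|<\|q_i\|\}<2^{-N}/N.
\]
To see that this is possible, consider the infimum of the norm on $D_i\cap\supp\mu$. If it is attained, use a minimizer. Otherwise take a sequence whose norms decrease to the infimum. The displayed sets, intersected with $\supp\mu$, then decrease to the empty set.

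Let $K$ consist of $0$ and the chosen points. By~\eqref{eq:cone} and $\mu(\{0\})=0$, we have $\up_K(0)<2^{-N}$. The chosen points lie in $\overline\Omega$. By Lemmas~\ref{lem:persist} and~\ref{lem:ties}, we can move them into $\Omega$, one at a time, so that this inequality persists and all pairwise ties have mass zero.

Now repeatedly delete an opponent whose score is at most that of $0$, as long as one exists. Only the deleted candidate's votes move, so each deletion at most doubles the score of $0$. There are at most $N$ deletions, and the final score of $0$ is therefore less than one. Some opponents remain, and they oust $0$.

Finally, if $A$ missed $\Omega$, then $\Omega\subseteq B$, and every point of the nonempty set $A$ would be ousted by points of $B$.
\end{proof}

\subsection{The Chaos Theorem}

\begin{theorem}[Chaos for IRV]\label{thm:euclid}
Let $d\ge2$, and let the norm be Euclidean or, more generally, smooth and strictly convex. Let $\mu$ be any Borel probability measure on $\R^d$ with $\mu(\{v\})<1/4$ for every $v$. The following hold under every convention.
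\begin{enumerate}[label=(\roman*)]
\item Every IRV zone that meets $\Omega$ contains $\Omega$, and each position that it omits is a weak Condorcet loser. In particular, if $M=\Omega$, there is no proper zone.
\item For all $x,y\in\Omega$, there is a finite sequence $x=x_0,\ldots,x_r=y$ such that each $x_{i+1}$ wins a permitted execution of an election with at most three candidates, all in $\Omega$, that includes $x_i$.
\item If $\mu$ has no atoms and $\mu(\overline\Omega)=1$, then every IRV zone contains $\Omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call an affine line \emph{heavy} if its mass is at least $1/4$. There are only countably many heavy lines. Indeed, distinct lines share at most one point, so only countably many lines have positive mass under the nonatomic part of $\mu$. Any other heavy line contains at least two atoms, and there are countably many pairs of atoms. Since $d\ge2$, the union $Z$ of the heavy lines is Lebesgue-null.

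Let $(A,B)$ be a $2$-barrier such that $A$ meets $\Omega$. We claim that
\begin{equation}\label{eq:claim}
 A=M\qquad\text{and}\qquad B\cap\Omega=\varnothing.
\end{equation}
Suppose that $\Omega\not\subseteq A$. Lemma~\ref{lem:touch} gives $p\notin Z$ and $u\in A\cap\Omega$, with $u\ne p$, such that every vector of the half-space with normal $\xi=J(u-p)$ is available in $B$ at $u$. By strict convexity, $C_\xi$ is the ray through $u-p$. By smoothness and Lemma~\ref{lem:normbloc}, every voter $v\ne u$ with $g_u(v)\in\R\xi$ lies on the line through $p$ and $u$. So does the voter $v=u$. This line is not heavy, because $p\notin Z$. Hence $\nu_u(\R\xi)<1/4$, and Lemmas~\ref{lem:squeeze} and~\ref{lem:linear} show that at most two points of $B$ oust $u$. This contradiction proves $\Omega\subseteq A$. Since $A$ is closed, $A=M$, and Lemma~\ref{lem:noloser} completes the proof of~\eqref{eq:claim}.

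For (i), apply~\eqref{eq:claim} to $(\overline S,\overline{M\setminus S})$. An omitted position belongs to $B$, so it lies outside $\Omega$ and ousts no point of $A=M$.

For (ii), take $M=\Omega$ and let $S$ be the set of positions reachable from $x$ by such sequences, including $x$ itself. This set satisfies the zone condition for elections with at most three candidates. Lemma~\ref{lem:barrier} and~\eqref{eq:claim} give $S=\Omega$.

For (iii), Lemma~\ref{lem:interior} shows that the closure of every zone meets $\Omega$, so~\eqref{eq:claim} applies again.
\end{proof}

Parts (i) and (ii) use at most three candidates. They therefore hold also for plurality with a top-two runoff, which agrees with IRV on such elections.

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
Let $M=\R^d$ be Euclidean, let $e$ be a unit vector, and let $0\le\eta<1/2$. Place masses
\[
 \tfrac14,\qquad\tfrac14+\eta,\qquad\tfrac14-\tfrac\eta2,\qquad\tfrac14-\tfrac\eta2
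\]
at $-e$, $0$, $e$ and $2e$, respectively. If $\eta>0$, every closed ball about $0$ is an IRV zone under every convention. If $\eta=0$, the same holds under any convention that resolves elimination ties by removing a tied candidate farthest from $0$.
\end{proposition}
\begin{proof}
Let $S$ be such a ball. By Lemma~\ref{lem:barrier}(ii), it suffices to rule out a round that removes $u\in S$ while all opponents lie outside $S$. In that round the voter at $0$ supports $u$, so $u$ has score at least $1/4+\eta$.

The voters who weakly prefer a given opponent to $u$ lie in a convex set that misses $0$. If this set contains $-e$, it contains neither $e$ nor $2e$. An opponent receiving any part of the vote at $-e$ thus has score at most $1/4$. If there is no such opponent, then $u$ has score at least $1/2+\eta$. In either case some opponent has a lower score than $u$ when $\eta>0$. When $\eta=0$, some opponent has a score no higher than that of $u$ and is farther from $0$. Thus $u$ is not removed.
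\end{proof}

The exception for boundary positions is also necessary.

\begin{example}\label{ex:triangle}
Take uniform Euclidean voters on the triangle $M=\{z:0\le z_1\le1,\ |z_2|\le z_1/3\}$. A voter $v$ weakly prefers the vertex $0$ to another position $z\in M$ exactly when $2v\cdot z\le\|z\|^2$. Since $v\cdot z\ge\frac89v_1z_1$ and $\|z\|^2\le\frac{10}9z_1^2$, this forces $v_1\le5/8$. Such voters have mass at most $25/64<1/2$. Hence $0$ loses every final round, and $M\setminus\{0\}$ is a zone.
\end{example}

Read literally, the question of~\cite{Zones} thus has a positive answer for a degenerate reason. Theorem~\ref{thm:euclid} shows that there is no other kind of example among closures of connected open regions with uniform Euclidean voters: no interior position is ever excluded.

\section{IRV under Arbitrary Norms and on Manifolds}\label{sec:norms}

In this section the electorate has a density, and the norm need not be smooth or strictly convex.

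\subsection{Geometries Without Blocs}

\begin{external}\label{ext:cut}
In a complete connected Riemannian manifold, the cut locus of each point $u$ has volume zero. If $v\ne u$ is outside this cut locus, then $\dist(v,\cdot)$ is smooth near $u$, and its gradient at $u$ is the unit tangent of the unique minimizing geodesic from $v$ to $u$~\cite[Chapter~III]{Sakai}.
\end{external}

\begin{lemma}\label{lem:nullbloc}
Every bloc has mass zero in each of the following settings:
\begin{enumerate}[label=(\roman*)]
\item a normed setting with a facet-free norm and an absolutely continuous $\mu$;
\item a complete connected Riemannian manifold $M=V=\Omega$ of dimension at least two, with $f_v=\dist(v,\cdot)$ and $\mu$ absolutely continuous with respect to volume.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the norm is differentiable almost everywhere, and each cone $C_\xi$ has dimension at most $d-1$. Apply Lemma~\ref{lem:normbloc}. In (ii), External result~\ref{ext:cut} shows that, apart from a null set, a bloc at $u$ lies on one complete geodesic through $u$. A geodesic has volume zero in dimension at least two.
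\end{proof}

In particular, Theorem~\ref{thm:general} applies to every voter density on a sphere, a torus or a hyperbolic space of dimension at least two.

\subsection{Zones Produced by a Facet}

The next lemma adapts the one-dimensional argument of~\cite{Moderation}. We state it so that it also applies to graphs.

\begin{lemma}\label{lem:needle}
Let $M=V$ be a metric space, with costs given by distance. Let $\alpha,\eta>0$ satisfy $\alpha+3\eta<1/6$, and let $\phi:M\to[0,1]$ satisfy:
\begin{enumerate}[label=(\roman*)]
\item $|\phi(x)-\phi(y)|\le\dist(x,y)\le\max\{|\phi(x)-\phi(y)|,\eta\}$ for all $x,y$;
\item $\mu\{\phi>\tau\}>1/2$ for every $\tau<1/2$, and $\mu\{\phi<\tau\}>1/2$ for every $\tau>1/2$;
\item $\mu\{\phi\in I\}\ge|I|-\eta$ for every interval $I\subseteq[0,1]$.
\end{enumerate}
Then $S=\{x:\alpha\le\phi(x)\le1-\alpha\}$, if nonempty, is an IRV zone under every convention.
\end{lemma}
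\begin{proof}
Consider a round with $u\in S$ and all opponents outside $S$. Suppose that an opponent $q$ has $\phi(q)<\alpha$, and that a voter $v$ satisfies
\begin{equation}\label{eq:needle}
 \phi(v)>\max\left\{\alpha+\eta,\ \frac{\phi(q)+\phi(u)}2\right\}.
\end{equation}
Then $\phi(v)-\phi(q)$ exceeds each of $\eta$, $\phi(v)-\phi(u)$ and $\phi(u)-\phi(v)$. By (i), $v$ strictly prefers $u$ to $q$. The symmetric statement holds for opponents with $\phi(q)>1-\alpha$.

It follows that $u$ receives every voter with
\[
 \frac{\alpha+\phi(u)}2+\eta<\phi(v)<\frac{1-\alpha+\phi(u)}2-\eta.
\]
By (iii), its score is at least $1/2-\alpha-3\eta>1/3$. Thus $u$ cannot be removed when it has two or more opponents. If it has a single opponent $q$, assume by symmetry that $\phi(q)<\alpha$. The right-hand side of~\eqref{eq:needle} is then less than $1/2$, so (ii) gives $u$ a strict majority. Lemma~\ref{lem:barrier}(ii) completes the proof.
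\end{proof}

\begin{theorem}[Classification of norms]\label{thm:facet}
Fix a norm on $\R^d$, $d\ge1$, and any convention. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The unit ball has no facet.
\item For every connected open $\Omega$, every $M$ with $\Omega\subseteq M\subseteq\overline\Omega$, and every absolutely continuous $\mu$, each IRV zone that meets $\Omega$ contains $\Omega$.
\item For every convex body $M$ with uniform voters, each IRV zone contains the interior of $M$.
\end{enumerate}
If the ball has a facet, then for every $0<\alpha<1/6$ some centrally symmetric convex body with uniform voters has a zone occupying a fraction $1-2\alpha$ of its volume.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:nullbloc}, Theorem~\ref{thm:general} and Lemma~\ref{lem:noloser} show that (a) implies (b). Lemma~\ref{lem:interior} shows that (b) implies (c). It remains to prove the last assertion, which shows that (c) implies (a).

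Let the facet lie in the hyperplane $\phi=1$, where $\phi$ is linear and $|\phi|\le\|\cdot\|$. Choose $e$ in the relative interior of the facet. There is $\rho>0$ such that $\|e+w\|=1$ whenever $\phi(w)=0$ and $\|w\|\le\rho$. Choose $\eta>0$ with $\alpha+3\eta<1/6$, and put
\[
 M=\{\tau e+w:0\le\tau\le1,\ \phi(w)=0,\ \|w\|\le\rho\eta/2\}.
\]
This convex body is centrally symmetric. The function $\phi$ is uniformly distributed on $[0,1]$, so conditions (ii) and (iii) of Lemma~\ref{lem:needle} hold.

For $x,y\in M$, write $x-y=\tau e+w$, where $\tau=\phi(x)-\phi(y)$, $\phi(w)=0$ and $\|w\|\le\rho\eta$. If $|\tau|\ge\eta$, then $\|x-y\|=|\tau|\,\|e+w/\tau\|=|\tau|$. If $|\tau|\le\eta$, convexity gives $\|x-y\|\le\max\{\|\eta e+w\|,\|-\eta e+w\|\}=\eta$. This verifies condition (i), and the lemma supplies the zone.
\end{proof}

Among the $\ell_p$ norms in dimension at least two, proper zones of this kind occur exactly for $p=1$ and $p=\infty$. Under $\ell_1$, no axis-parallel rectangle with uniform voters has a proper zone~\cite{Zones}. The construction above shows that a thin rectangle acquires one when it is rotated by $45$ degrees.

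\section{Other Elimination Rules}\label{sec:rules}

\begin{definition}[Balanced rules]\label{def:balanced}
A score vector $(s_1,\ldots,s_m)$ is \emph{balanced} if $s_j+s_{m+1-j}$ is independent of $j$. A scoring elimination rule is balanced if all its vectors are balanced.
\end{definition}

Baldwin's rule, with $s^m=(m-1,\ldots,1,0)$, is balanced. We show that a single unbalanced vector, for any one value of $m$, destroys all proper zones.

\subsection{Sharing a Score Within a Cluster}

\begin{external}\label{ext:BZ}
Let $k$ be prime, and let $\operatorname{Conf}_k$ be the space of ordered $k$-tuples of distinct points of $\R^2$. There is no continuous map from $\operatorname{Conf}_k$ to the unit sphere of $\{y\in\R^k:\sum_jy_j=0\}$ that commutes with all permutations of the $k$ indices. This is the planar prime case of~\cite[Theorem~1.2]{BZ}.
\end{external}

\begin{lemma}[Fair cluster]\label{lem:fair}
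Let $g:V\to\R^2$ be measurable, with $\mu\{g\in L\}=0$ for every line $L$ through the origin. Let $\psi_1,\ldots,\psi_k:V\to\R$ be bounded and measurable. For $p\in\operatorname{Conf}_k$, let $r_j(p,v)$ be the rank of $g(v)\cdot p_j$ among $g(v)\cdot p_1,\ldots,g(v)\cdot p_k$, in increasing order, and put
\[
 \Psi_j(p)=\int\psi_{r_j(p,v)}(v)\,d\mu(v),\qquad
 \overline\Psi=\frac1k\sum_{r=1}^k\int\psi_r\,d\mu.
\]
For every $\gamma>0$, there is $p\in\operatorname{Conf}_k$ with $|\Psi_j(p)-\overline\Psi|<\gamma$ for all $j$.
\end{lemma}
\begin{proof}
For fixed $p$, almost every voter has no ties, and its ranks are constant near $p$. Thus $\Psi_j$ is well-defined, and it is continuous by dominated convergence. Moreover, $\sum_j\Psi_j=k\overline\Psi$.

We induct on $k$, the case $k=1$ being immediate. If $k$ is prime, the map $p\mapsto(\Psi_j(p)-\overline\Psi)_j$ has a zero, since otherwise its normalization would contradict External result~\ref{ext:BZ}.

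Let $k=ab$ with $a,b\ge2$. Apply the induction hypothesis for $a$ to the functions $\sum_{i=1}^b\psi_{(r-1)b+i}$, $1\le r\le a$. We obtain points $z_1,\ldots,z_a$, with ranks $R_1(v),\ldots,R_a(v)$, such that for each $l$,
\[
 \left|\frac1b\sum_{i=1}^b\int\psi_{(R_l(v)-1)b+i}(v)\,d\mu(v)-\overline\Psi\right|<\frac\gamma3.
\]
For each $l$, apply the induction hypothesis for $b$, with error $\gamma/3$, to the functions $v\mapsto\psi_{(R_l(v)-1)b+i}(v)$, $1\le i\le b$. Call the resulting configuration $p^l$.

Consider the $k$ points $z_l+\delta p^l_i$, which are distinct for small $\delta>0$. For almost every $v$, the rank of $z_l+\delta p^l_i$ equals $(R_l(v)-1)b+r_i(p^l,v)$ once $\delta$ is small enough. By dominated convergence, each of the $k$ integrals tends to a limit within $2\gamma/3$ of $\overline\Psi$. A sufficiently small $\delta$ proves the claim.
\end{proof}

\subsection{Squeezing with Two Clusters}

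\begin{lemma}\label{lem:clusters}
Suppose that $s^m$ is unbalanced and every bloc at $u$ has mass zero. Then every half-space $H$ $(m-1)$-exposes $u$.
\end{lemma}
\begin{proof}
Write $g=g_u$. By Lemma~\ref{lem:tangent}, there is $t\in\partial H$ with $g\cdot t\ne0$ almost everywhere. If $\mu\{g\cdot t<0\}\ne1/2$, then $t$ or $-t$ ousts $0$ in the linear setting. We may therefore assume that both signs have mass $1/2$.

\emph{Cluster sizes.} Put $\sigma_j=(s_j+s_{m+1-j})/2$. This sequence is symmetric and nonconstant. Let $i$ be the first index at which it is smallest, so that $i\le(m+1)/2<m$. We will place $i-1$ opponents near $t$ and $m-i$ opponents near $-t$. In the limit as the clusters shrink, the ranks are as follows:
\[
\begin{array}{c|ccc}
 &\text{cluster at }t&0&\text{cluster at }-t\\\hline
 g\cdot t<0&1,\ldots,i-1&i&i+1,\ldots,m\\
 g\cdot t>0&m-i+2,\ldots,m&m-i+1&1,\ldots,m-i
\end{array}
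\]
Thus $0$ has score $\sigma_i$. The first cluster, if nonempty, has average score equal to the mean of $\sigma_1,\ldots,\sigma_{i-1}$. This exceeds $\sigma_i$ by the choice of $i$. The second cluster has average score equal to the mean of $\sigma_{i+1},\ldots,\sigma_m$. This also exceeds $\sigma_i$: if $i=1$, the sequence is nonconstant, and if $i>1$, then $\sigma_m=\sigma_1>\sigma_i$.

\emph{A plane for the clusters.} If $v,v'$ are independent random voters, then $g(v)$ and $g(v')$ are almost surely linearly independent, because lines have mass zero. For each such pair, $\det(P^{\mathsf T}g(v),P^{\mathsf T}g(v'))$ is a nonzero polynomial in the entries of a $d\times2$ matrix $P$. By Fubini's theorem, we can fix $P$ of rank two such that this determinant is almost surely nonzero. The distribution of $P^{\mathsf T}g$ then gives mass zero to every line through the origin of $\R^2$.

\emph{Placement.} Apply Lemma~\ref{lem:fair} to each nonempty cluster, with $P^{\mathsf T}g$ in place of $g$. Take $\psi_r(v)$ to be the number of points for the $r$th of the ranks that the table assigns to this cluster for voter $v$. Choose the error so small that every $\Psi_j$ exceeds $\sigma_i$. Let $p^+$ and $p^-$ be the resulting configurations. Choose $h$ so that all the vectors $h+Pp_j^\pm$ lie in $H$, and place the opponents at
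\[
 t+\delta(h+Pp_j^+)\qquad\text{and}\qquad-t+\delta(h+Pp_j^-).
\]
For small $\delta>0$, these are $m-1$ distinct nonzero points of $H$. For almost every voter, the ranking is eventually strict as $\delta\downarrow0$. It orders the clusters and $0$ as in the table, and it orders each cluster by the numbers $P^{\mathsf T}g(v)\cdot p_j^\pm$. By dominated convergence, the upper score of $0$ tends to $\sigma_i$, and the lower score of each opponent tends to its value $\Psi_j>\sigma_i$. Hence the opponents oust $0$ for small $\delta$.
\end{proof}

\begin{theorem}[Classification of rules]\label{thm:rules}
Fix a scoring elimination rule and any convention.
\begin{enumerate}[label=(\roman*)]
\item Suppose that the rule is unbalanced. For a facet-free norm and any absolutely continuous $\mu$, every zone that meets $\Omega$ contains $\Omega$. More generally, in any setting of Section~\ref{sec:general} whose blocs all have mass zero, such a zone contains an open dense subset of $\Omega$ of full Lebesgue measure.
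\item Suppose that the rule is balanced. If the norm is strictly convex, $\mu$ is invariant under $v\mapsto-v$, and $0\in M\cap\supp\mu$, then $\{0\}$ is a zone.
\end{enumerate}
Thus, in Euclidean space of dimension at least two, a rule has a proper zone for some voter density and some connected open set of positions if and only if it is balanced.
\end{theorem}
\begin{proof}
For (i), apply Lemmas~\ref{lem:clusters} and~\ref{lem:global} to the barrier given by the zone. In the normed case, Lemma~\ref{lem:nullbloc} supplies the hypothesis on blocs, and Lemma~\ref{lem:noloser} removes the exceptional null set.

For (ii), consider a round with $m\ge2$ active candidates, one of which is $0$. For $q\ne0$, strict convexity rules out having both $\|v-q\|\le\|v\|$ and $\|v+q\|\le\|v\|$. Each opponent is therefore weakly preferred to $0$ by at most one of the voters $v$ and $-v$. Hence $r_v^+(0)+r_{-v}^+(0)\le m+1$, and balance gives
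\[
 s_{r_v^+(0)}+s_{r_{-v}^+(0)}\ge s_1+s_m.
\]
For $v$ near $0$, the left-hand side equals $2s_1>s_1+s_m$, and these voters have positive mass. Integration shows that the score of $0$ exceeds $(s_1+s_m)/2$, which is the average score of the active candidates. Thus $0$ is never removed.
\end{proof}

\section{IRV on Graphs}\label{sec:graphs}

We return to IRV on finite, connected, unweighted graphs with one voter at each vertex. Zones are nested, so each graph has a minimum zone~\cite{Zones,Birmpas}. Since ousting is defined by strict inequalities, it survives discretization.

\begin{definition}[Convergence]\label{def:limit}
Let $M$ be a compact metric space with a Borel probability measure $\mu$. Graphs $G_n=(V_n,E_n)$ \emph{converge} to $(M,\mu)$ if there are maps $\pi_n:V_n\to M$ and scales $\lambda_n>0$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\max_{a,b\in V_n}|\lambda_n\dist_{G_n}(a,b)-\dist(\pi_n(a),\pi_n(b))|\to0$;
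\item $\pi_n(V_n)\to M$ in Hausdorff distance;
\item the image $\mu_n$ of the uniform measure on $V_n$ converges weakly to $\mu$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:limit}
Let $G_n$ converge to $(M,\mu)$, and let $S_n$ be a proper IRV zone of $G_n$ under any convention. If $\pi_n(S_n)\to A$ and $\pi_n(V_n\setminus S_n)\to B$ in Hausdorff distance, with $A$ and $B$ closed, then $(A,B)$ is a barrier for distance costs on $M$.
\end{lemma}
\begin{proof}
We have $A\ne\varnothing$, and condition (ii) gives $A\cup B=M$. Suppose that $F\subseteq B$ ousts $u\in A$, and put $K=\{u\}\cup F$. For $\gamma>0$ and $q\in F$, define
\begin{align*}
 U_q&=\{v:\dist(v,q)+\gamma<\dist(v,c)\text{ for all }c\in K\setminus\{q\}\},\\
 W&=\{v:\dist(v,u)\le\dist(v,c)+\gamma\text{ for all }c\in F\}.
\end{align*}
As $\gamma\downarrow0$, their masses tend to $\lo_K(q)$ and $\up_K(u)$, respectively. Fix $\gamma$ with $\mu(W)<\mu(U_q)$ for all $q\in F$. The set $W$ is closed and each $U_q$ is open, so weak convergence gives $\mu_n(W)<\mu_n(U_q)$ for large $n$.

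Choose $u_n\in S_n$ with $\pi_n(u_n)\to u$. For each $q\in F$, choose $q_n\notin S_n$ with $\pi_n(q_n)\to q$. For large $n$, these vertices are distinct; consider the election among them. By condition (i), every voter mapped into $U_q$ supports $q_n$, and every voter giving any support to $u_n$ is mapped into $W$. Hence $u_n$ is removed first, which contradicts the zone property.
\end{proof}

\begin{theorem}[Graphs with a smooth limit]\label{thm:graphs}
Let $M$ be either a convex body in a facet-free normed space or a compact connected Riemannian manifold of dimension at least two without boundary. Let $\mu$ be an absolutely continuous probability measure on $M$, and let $G_n$ converge to $(M,\mu)$. If $S_n$ is an IRV zone of $G_n$ under any convention, then
\[
 |S_n|/|V_n|\longrightarrow1.
\]
For a convex body, the images of all omitted vertices lie within distance $o(1)$ of the boundary.
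\end{theorem}
\begin{proof}
Suppose that an assertion fails. Then, along a subsequence and for some $\gamma>0$, either $|V_n\setminus S_n|\ge\gamma|V_n|$ or some omitted vertex has its image at distance at least $\gamma$ from the boundary. The nonempty closed subsets of $M$ form a compact space in Hausdorff distance. After passing to a further subsequence, Lemma~\ref{lem:limit} therefore gives a barrier $(A,B)$.

For a manifold, Lemma~\ref{lem:nullbloc} and Theorem~\ref{thm:general} give $\mu(B)=0$. For a convex body, let $\Omega$ be its interior. Lemma~\ref{lem:interior} shows that $A$ meets $\Omega$. The same two results then give $\Omega\subseteq A$, and Lemma~\ref{lem:noloser} gives $B\subseteq\partial M$. This rules out the second kind of failure and again shows that $\mu(B)=0$.

In the first kind of failure, the closed $\eps$-neighbourhood of $B$ has $\mu_n$-mass at least $\gamma$ for large $n$. By weak convergence, it has $\mu$-mass at least $\gamma$. Letting $\eps\downarrow0$ gives $\mu(B)\ge\gamma$, a contradiction.
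\end{proof}

\begin{corollary}[Random geometric graphs]\label{cor:rgg}
Let $X_1,X_2,\ldots$ be independent uniform points in a Euclidean convex body $M\subseteq\R^d$, $d\ge2$. Form $G_n$ on $X_1,\ldots,X_n$ by joining points at distance at most $r_n$, where $r_n\to0$ and $nr_n^d/\log n\to\infty$. Almost surely, $G_n$ is eventually connected, and its minimum IRV zone has $(1-o(1))n$ vertices under every convention.
\end{corollary}
\begin{proof}
By convexity, a ball of small radius $\eps$ centred in $M$ has mass at least $c\eps^d$, for a constant $c>0$. Take a union bound over an $\eps$-net and apply the Borel--Cantelli lemma. Almost surely, for large $n$, every point of $M$ is within $\eps_n=C(\log n/n)^{1/d}=o(r_n)$ of a vertex, where $C$ is a suitable constant.

Given two vertices at Euclidean distance $D$, divide the segment between them into pieces of length at most $r_n-2\eps_n$, and replace each division point by a nearest vertex. Their graph distance is thus between $D/r_n$ and $\lceil D/(r_n-2\eps_n)\rceil$. This proves conditions (i) and (ii) of Definition~\ref{def:limit}, with $\lambda_n=r_n$. Condition (iii) is the almost sure weak convergence of empirical measures. Apply Theorem~\ref{thm:graphs}.
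\end{proof}

The square grid has a limit norm with facets, and its subgraphs can behave differently.

\begin{proposition}\label{prop:grid}
For every $0<\alpha<1/6$, there are induced subgraphs of the square grid that converge to a rectangle in the $\ell_\infty$ plane and have IRV zones containing a fraction $1-2\alpha+o(1)$ of their vertices, under every convention.
\end{proposition}
\begin{proof}
Choose $\eta>0$ with $\alpha+3\eta<1/6$, and put $h=\lfloor\eta n\rfloor$. For $h\ge1$, let
\[
 V_n=\{(a,b)\in\mathbb Z^2:a\equiv b\pmod2,\ 0\le a\le2n,\ |b|\le h\},
\]
and join points that differ by $(\pm1,\pm1)$. This is an induced subgraph of a rotated square grid. The distance between $(a,b)$ and $(a',b')$ is $\max\{|a-a'|,|b-b'|\}$: move monotonically in the coordinate with the larger difference, and use the even number of spare steps to oscillate in the other coordinate. Scaling by $1/(2n)$ gives convergence to $[0,1]\times[-\eta/2,\eta/2]$ with the $\ell_\infty$ norm and uniform measure.

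With this scaling, $\phi(a,b)=a/(2n)$ satisfies condition (i) of Lemma~\ref{lem:needle}. Condition (ii) holds because the graph is symmetric under $a\mapsto2n-a$ and the layer $a=n$ is nonempty. Each layer has $h$ or $h+1$ vertices. This gives condition (iii) for large $n$, and also the stated size of the zone.
\end{proof}

\section{Overview and Open Problems}

The frontier of an IRV exclusion zone must be supported by a bloc containing at least a quarter of the electorate. Euclidean preferences in dimension at least two provide such support only through a heavy atom. For electorates with a density, a norm can provide it exactly when its ball has a facet. Among scoring elimination rules, exactly the balanced ones can have proper zones for Euclidean electorates with a density. On graphs with a smooth limit, tie conventions may change the minimum IRV zone, but only in a vanishing fraction of the vertices.

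Several questions remain. How long must the chains of Theorem~\ref{thm:euclid} be, in terms of the region and the electorate? Our proof of Theorem~\ref{thm:graphs} gives no rate; how many vertices does the minimum zone of a random geometric graph omit? For a polyhedral norm and uniform voters on a polytope, can the minimum zone be computed in polynomial time in fixed dimension? Finally, which balanced rules have every central ball as a zone for uniform voters on a Euclidean ball?

\section{Notation and Theorem Index}

The main results are listed in Table~\ref{tab:results}. The following notation is used across sections.

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Symbol or term & Meaning & Location\\
\midrule
$M$; $\mu$; $f_v$ & Positions; electorate; cost of voter $v$ & Section~\ref{sec:model}\\
$\lo_K$; $\up_K$ & Score bounds valid under every convention & Section~\ref{sec:model}\\
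Ousting & First-round elimination regardless of ties & Definition~\ref{def:oust}\\
Barrier $(A,B)$ & Closed cover in which $B$ ousts no point of $A$ & Definition~\ref{def:barrier}\\
$\Omega$ & Connected open set of positions & Section~\ref{sec:general}\\
$g_u$; $\nu_u$ & Voter gradients at $u$; their distribution & Section~\ref{sec:general}\\
Bloc; exposure & Voters with collinear gradients; linear ousting from a half-space & Definition~\ref{def:bloc}\\
$J$; $C_\xi$ & Gradient of the norm; cone over a face of the ball & Sections~\ref{sec:general}, \ref{sec:euclid}\\
Balanced & $s_j+s_{m+1-j}$ is independent of $j$ & Definition~\ref{def:balanced}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
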